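# Tidal forces, singularities and causality of the Siklos waves in the anti-de Sitter universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fall in a Siklos space-time of dimension $D\ge4$ is shown to be Newtonian motion about an axis, with proper time proportional to the azimuthal angle. The equation of geodesic deviation becomes exactly Newton's tidal equation, which explains the rotating frames found by Podolský. We use this to solve the Ehlers–Kundt problem for vacuum Siklos waves whose conformal boundary has bounded curvature. Among profiles of polynomial growth, the non-singular waves are precisely the generalized Kaigorodov waves of non-positive amplitude. All the others have a curvature singularity with a universal tidal law. Without any growth condition, the distinguishing waves are precisely the generalized Kaigorodov waves of non-negative amplitude. Each boundary therefore admits exactly one wave that is both non-singular and distinguishing. For a conformally flat boundary it is anti-de Sitter space.

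## 1 Introduction

The *pp*-waves go back to Brinkmann [1]. In 1962 Ehlers and Kundt [2] asked whether plane waves are the only geodesically complete vacuum solutions among them. Flores and Sánchez [3] proved this for polynomially bounded profiles. Cairo [4] has recently disproved it in general. She has also shown that plane waves are the only vacuum *pp*-waves that are distinguishing, that is, in which distinct events have distinct chronological futures and pasts [5].

For a negative cosmological constant the corresponding solutions are those of Siklos [6], the simplest being that of Kaigorodov [7]. Podolský [8] interpreted them through the equation of geodesic deviation. He found that they act as transverse waves in a frame rotating with angular velocity $\sqrt{-\Lambda/3}$, and he proposed the Kaigorodov solution as the analogue of the homogeneous plane wave. From the form of the amplitudes he also concluded that radiative vacuum Siklos space-times are singular at $x=\infty$.

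The local analysis was later extended to other type N solutions [9] and to arbitrary dimension [10]. Global results have mostly concerned special profiles. Divergent tidal forces were found for particular vacuum modes [11, 12], while non-singular or complete waves were obtained with matter present [13–15].

In this work we integrate the equation of [8] in terms of a Newtonian flow, and we decide when the amplitudes actually diverge along a geodesic. The conclusion of [8] about singularities needs a hypothesis. It holds for distinguishing waves with a conformally flat boundary, and it can fail if either condition is dropped. The resulting classification also differs from that for $\Lambda=0$: completeness and causality select opposite signs of the Kaigorodov amplitude.

In Section 2 we describe the solutions in terms of their boundary values. Section 3 gives the Newtonian form of geodesic deviation. Singular geodesics are constructed in Section 4, and their absence for negative Kaigorodov waves is proved in Section 5. Section 6 treats causality. The classification is assembled in Section 7.

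## 2 The Siklos space-times and their boundary values

Let $D=N+2\ge4$ and $q=(x,y)$, with $x>0$ and $y\in\mathbb R^{N-1}$. The metric is

$$g=\frac{\beta^2}{x^2}\left(|dq|^2+2\,du\,dv+H\,du^2\right),\qquad \beta^2=-\frac{N(N+1)}{2\Lambda}. \tag{1}$$

Here $v\in\mathbb R$, the retarded time $u$ ranges over an open interval $I$, and $H(q,u)$ is smooth. The null Killing vector is $\mathbf k=\partial_v$. The vacuum equations reduce to

$$\Delta H-\frac Nx H_{,x}=0, \tag{2}$$

where $\Delta$ and $\nabla$, applied to functions, act on $q$. Below, $K$ denotes positive constants, which may depend on a compact interval of $u$.

The chart can be incomplete at the ends of $I$ without any singularity, as it is at the Poincaré horizon for $H=0$. We therefore call the space-time **regular** if no inextendible geodesic has an end of finite affine length on which $u$ stays in a compact subset of $I$.

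We call a solution of (2) **admissible** if it extends continuously to $x=0$, with a smooth boundary value $h(y,u)$ such that each $\partial_u^jh_{,ab}$, $j\ge0$, is bounded locally uniformly in $u$. The conformal boundary is then the *pp*-wave $|dy|^2+2\,du\,dv+h\,du^2$, whose curvature components $-\frac12h_{,ab}$ are bounded. Nothing is assumed about $H$ as $|q|\to\infty$. The boundary is conformally flat when

$$h=c_0(u)+c_1(u)\cdot y+c_2(u)|y|^2. \tag{3}$$

If $H=x^{N+1}\phi$, equation (2) becomes

$$\phi_{,xx}+\frac{N+2}{x}\phi_{,x}+\Delta_y\phi=0 .$$

As in Weinstein's axially symmetric potential theory [16], this is Laplace's equation in $\mathbb R^{N+3}\times\mathbb R^{N-1}$, with $x$ the radius in the first factor. Its fundamental solution $|q|^{-2N}$ yields the Poisson integral

$$H_h(q,u)=c\int_{\mathbb R^{N-1}}\frac{h(y+xz,u)}{(1+|z|^2)^N}\,dz , \tag{4}$$

where $c$ normalizes the kernel to unit mass. This is a smooth solution of (2) with boundary value $h$. The kernel has a finite second moment, so

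$$|H_h|\le K(1+|q|^2),\qquad |\nabla H_h|\le K(1+|q|),\qquad |\nabla^2H_h|\le K. \tag{5}$$

For $h=|y|^2$ the integral is $|y|^2+{\rm const}\cdot x^2$, and (2) forces the constant to be 1. Thus (3) gives $H_h=c_0+c_1\cdot y+c_2|q|^2$.

One integration by parts in (4) gives

$$\frac{H_{h,x}}{x}=\frac1{N-1}\int\frac c2\,\frac{(\Delta_yh)(y+xz,u)}{(1+|z|^2)^{N-1}}\,dz. \tag{6}$$

Taking $h=|y|^2$ shows that the kernel in (6) also has unit mass.

We shall call

$$H=H_h+a(u)\,x^{N+1} \tag{7}$$

a **generalized Kaigorodov wave** of amplitude $a$. For $N=2$ and $h=0$, the values $a=1$ and $a=-1$ give the two regions of the Kaigorodov solution denoted by $x>0$ and $x<0$ in [8].

**Lemma 1.** *Let $G(q)$ solve (2), be continuous on $x\ge0$, vanish at $x=0$, and be bounded above by a polynomial. Then $G=x^{N+1}\phi$ with $\phi$ a polynomial. Unless $\phi$ is a non-positive constant, the leading homogeneous part of $G$ has a positive maximum on the hemisphere $\{|q|=1,\ x\ge0\}$, attained only where $x>0$. In particular, $G\le K(1+|q|^2)$ implies $G=ax^{N+1}$ with $a\le0$.*

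*Proof.* Regard $\phi=G/x^{N+1}$ as a function on $\mathbb R^{2N+2}$. The volume element is proportional to $x^{N+2}dx\,dy$, so $\phi$ is locally integrable. It is harmonic for $x>0$.

Multiply a test function by a cut-off that vanishes for $x<\delta$ and equals 1 for $x>2\delta$. The terms containing derivatives of the cut-off are bounded by

$$K\delta^{-2}\int_{x<2\delta}|G|\,x\,dx\,dy$$

over a bounded range of $y$, and this tends to zero with $\delta$. By Weyl's lemma, $\phi$ is harmonic everywhere.

The integral of the positive part of $\phi$ over a ball grows at most polynomially with the radius. By the mean value property, so does that of $|\phi|$. Interior derivative estimates then show that $\phi$ is a polynomial.

If $\phi$ is not constant, its leading part has zero spherical mean and is therefore positive somewhere. The leading part of $G$ is then positive somewhere, vanishes at $x=0$, and has degree at least $N+1\ge3$. The same is true if $\phi$ is a positive constant. ∎

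## 3 Particles in the Siklos space-times

No field equation is assumed in this section. Let $\hat g=x^2g/\beta^2$. The non-zero covariant derivatives of the coordinate fields of $\hat g$ are

$$\hat\nabla_{\partial_u}\partial_i=\hat\nabla_{\partial_i}\partial_u=\tfrac12H_{,i}\mathbf k,\qquad \hat\nabla_{\partial_u}\partial_u=\tfrac12H_{,u}\mathbf k-\tfrac12H_{,i}\partial_i .$$

The connection of $g$ is

$$\nabla_XY=\hat\nabla_XY-\frac1x\left(X^xY+Y^xX-\hat g(X,Y)\,\partial_x\right). \tag{8}$$

Consider a geodesic with affine parameter $\tau$ and tangent $\mathbf U$, where $g(\mathbf U,\mathbf U)=\epsilon\in\{-1,0,1\}$. Dots denote $d/d\tau$ and primes denote $d/du$. The $u$-equation gives $\dot u=Cx^2$ with $C$ constant.

If $C=0$, then $q(\tau)$ is a geodesic of hyperbolic space and $\dot v$ is proportional to $x^2$. Such geodesics are complete.

Otherwise we orient the parameter so that $C>0$. The $q$-equation and the normalization become

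$$q''=\tfrac12\nabla H+\frac{\mu}{x^3}\,\partial_x,\qquad v'=-\tfrac12\Big(|q'|^2+H+\frac\mu{x^2}\Big),\qquad \mu=-\frac{\epsilon}{\beta^2C^2}. \tag{9}$$

Conversely, (9) and $\dot u=Cx^2$ define a geodesic, because the acceleration is then both proportional to $\mathbf k$ and orthogonal to $\mathbf U$. Reductions of this kind are standard [15].

For a timelike geodesic we have $\mu>0$. We regard $\mu/x^3$ as a centrifugal force, a device familiar from the Ermakov equation [17]. Put $\theta=\tau/\beta$ and

$$Q=(x\cos\theta,\,x\sin\theta,\,y)\in\mathbb R^{N+1},\qquad \tilde H(Q,u)=H\Big(\sqrt{Q_1^2+Q_2^2},\,y,\,u\Big).$$

Since $x^2\theta'=1/(\beta C)=\sqrt\mu$, the motion obeys

$$Q''=\tfrac12\nabla\tilde H. \tag{10}$$

Every solution of (10) with positive angular momentum $x^2\theta'$ arises in this way.

The rotating frame of [8] is

$$\mathbf e_i=\frac x\beta\,(\partial_i-q_i'\,\mathbf k),\qquad \mathbf e_\parallel=\mathbf U+\frac{\mathbf k}{\beta^2C}.$$

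It is an orthonormal basis of $\mathbf U^\perp$. Equations (8) and (9) give

$$\nabla_{\mathbf U}\mathbf e_x=-\mathbf e_\parallel/\beta,\qquad \nabla_{\mathbf U}\mathbf e_\parallel=\mathbf e_x/\beta,\qquad \nabla_{\mathbf U}\mathbf e_a=0 ,$$

where $a$ labels the components of $y$. Let $\mathbf i_x,\mathbf i_\theta,\mathbf i_a$ be the cylindrical basis of $\mathbb R^{N+1}$ at $Q$. The identification

$$\mathbf e_x\leftrightarrow\mathbf i_x,\qquad \mathbf e_\parallel\leftrightarrow-\mathbf i_\theta,\qquad \mathbf e_a\leftrightarrow\mathbf i_a \tag{11}$$

is an isometry. By the transport equations above, it sends parallelly transported vectors to constant vectors.

Now take a one-parameter family of solutions of (10). Lift each to a geodesic with proper time $\beta\theta$. The variation at fixed $u$ is $Y=\delta q_i\,\partial_i+\delta v\,\mathbf k$. The variation at fixed proper time is the Jacobi field $Z=Y-\beta\,\delta\theta\,\mathbf U$.

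The product $g(Z,\mathbf U)$ is constant, and we make it zero by choosing the integration constant in $v$. Using $g(Y,\mathbf k)=0$, we find

$$g(Z,\mathbf e_i)=\frac\beta x\,\delta q_i,\qquad g(Z,\mathbf e_\parallel)=g(Y,\mathbf U)=-\beta\,\delta\theta .$$

Under (11) this says that $xZ=\beta\,\delta Q$. The variations $\delta Q$ and the Jacobi fields orthogonal to $\mathbf U$ both form spaces of dimension $2(N+1)$. We have thus proved the following.

**Theorem 1.** *Along any timelike geodesic of (1), a vector field $Z\perp\mathbf U$ solves the equation of geodesic deviation if and only if $W=xZ$, written in the parallel frame given by (11), satisfies*

$$W''=\tfrac12\,\nabla^2\tilde H\;W. \tag{12}$$

*The general solution is the derivative of the Newtonian flow (10) with respect to its initial data.*

The cosmological constant has disappeared from (12). The direction of propagation rotates with angular velocity $1/\beta$ because it is the azimuthal direction and $\theta=\tau/\beta$. The corotating solution of [8] corresponds to turning the whole orbit about the axis.

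To recover the amplitudes, note that $\ddot Z=C^2x^2(xW''-x''W)$. Also, $\nabla^2\tilde H$ equals $H_{,ij}$ on the meridian plane and $H_{,x}/x$ in the azimuthal direction. Hence

$$\ddot Z=-\frac{Z}{\beta^2}+TZ,\qquad T_{ij}=\tfrac12C^2x^4\Big(H_{,ij}-\delta_{ij}\frac{H_{,x}}x\Big),\qquad T\mathbf e_\parallel=0. \tag{13}$$

The condition ${\rm tr}\,T=0$ is (2). For $N=2$, (13) is the main equation of [8], with $T_{xx}=-\mathcal A_+$ and $T_{xy}=\mathcal A_\times$.

## 4 Singularities of waves with a polynomial leading term

Put $r=|q|$ and $\hat q=q/r$. Suppose that, for $u$ near some $u_0\in I$, we have $H=P+R$ with the following properties.

- $P(q,u)$ is a homogeneous polynomial in $q$ of degree $n\ge3$, with smooth coefficients.
- $|\nabla R|\le Kr^{n-2}$ and $|\nabla^2R|\le Kr^{n-3}$ for $r\ge1$.
- The maximum $M$ of $P(\cdot,u_0)$ on the closed hemisphere is positive and is attained only where $x>0$.

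We use variables of McGehee's type [18]:

$$p=r^{-n/2}q',\qquad \nu=p\cdot\hat q,\qquad w=p-\nu\hat q,\qquad \mathcal E=|p|^2-P(\hat q,u),\qquad ds=r^{n/2-1}du .$$

Choose $\sigma,\gamma>0$ so small that, for $|u-u_0|\le\sigma$, we have $P\le2M$ on the hemisphere and $P\le M-\gamma$ on its part $\hat q_x\le2\sigma$. Let $\mu$ range over a bounded set, and consider the region

$$\nu\ge\tfrac12\sqrt M,\qquad |p|\le2\sqrt M,\qquad \hat q_x\ge\sigma,\qquad |u-u_0|\le\sigma. \tag{14}$$

In this region, for $r\ge1$, equation (9) gives

$$\frac{dr}{ds}=\nu r,\qquad \frac{d\hat q}{ds}=w,\qquad \frac{dp}{ds}=-\frac n2\nu p+\frac12\nabla P(\hat q,u)+O(r^{-1}).$$

Euler's identity $\hat q\cdot\nabla P=nP$ and the bound $du/ds\le r^{-1/2}$ then yield

$$\frac{d\mathcal E}{ds}=-n\nu\mathcal E+O(r^{-1/2}),\qquad \frac{d\nu}{ds}=\Big(1+\frac n2\Big)|w|^2-\frac n2\mathcal E+O(r^{-1}). \tag{15}$$

**Escape.** Take initial data in the interior of (14) for which $r^{-1/2}$, $|u-u_0|$, $|\mathcal E|$ and $|\nu-\sqrt M|$ are all smaller than $\delta$. Such data form an open set. It is non-empty, since we may take $u=u_0$, $\hat q$ a maximum point, and $p=\sqrt M\hat q$.

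As long as (14) holds, we have $r^{-1/2}\le\delta e^{-s\sqrt M/4}$. It follows that $|u-u_0|=O(\delta)$, and (15) gives

$$|\mathcal E|=O(\delta)\,e^{-s\sqrt M/4},\qquad \nu\ge\sqrt M-O(\delta).$$

Consequently

$$P(\hat q,u)=\nu^2+|w|^2-\mathcal E\ge M-O(\delta),\qquad |p|^2=P+\mathcal E\le2M+O(\delta).$$

For small $\delta$ the first inequality forces $\hat q_x>2\sigma$. All the conditions (14) therefore hold strictly, so the orbit never leaves the region. Thus $r\to\infty$ as $s\to\infty$, while $u$ stays near $u_0$.

**Asymptotics.** Since $\nu$ is bounded, (15) shows that $\int|w|^2ds<\infty$ and that $\nu$ has a limit $\nu_*>0$. As $dw/ds$ is bounded, $w\to0$. Hence $P(\hat q,u)\to\nu_*^2$ and

$$\frac{dw}{ds}=\tfrac12\left(\nabla P-nP\hat q\right)+o(1).$$

The bracket is uniformly continuous in $s$. It must tend to zero, for otherwise $w$ would change by a fixed amount on arbitrarily late intervals of fixed length. Therefore

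$$\nabla P(\hat q,u)=n\nu_*^2\,\hat q+o(1). \tag{16}$$

The affine parameter advances at the rate

$$m=\frac{d\tau}{ds}=\frac1{C\,\hat q_x^2\,r^{(n+2)/2}},\qquad \frac{d\ln m}{ds}\to-\frac{n+2}2\,\nu_* .$$

So $\tau$ has a finite limit $\tau_*$, and $\tau_*-\tau\sim2m/[(n+2)\nu_*]$.

By (16) and homogeneity,

$$\nabla^2H\,\hat q=r^{n-2}\left[n(n-1)\nu_*^2\hat q+o(1)\right],\qquad \frac{H_{,x}}x=r^{n-2}\left[n\nu_*^2+o(1)\right].$$

For a timelike geodesic, (13) then gives $T\hat q=\frac12m^{-2}[n(n-2)\nu_*^2\hat q+o(1)]$. We obtain:

**Proposition 2.** *Under the assumptions of this section there are open sets of incomplete timelike, null and spacelike geodesics on which $u$ stays near $u_0$. Along the timelike ones,*

$$(\tau_*-\tau)^2\,T\hat q=\frac{2n(n-2)}{(n+2)^2}\,\hat q+o(1). \tag{17}$$

The curvature is thus unbounded in a parallelly propagated frame, and these geodesics cannot be continued in any $C^2$ extension.

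For vacuum waves in four dimensions, (17) reads

$$\sqrt{\mathcal A_+^2+\mathcal A_\times^2}\;\sim\;\frac{2n(n-2)}{(n+2)^2}\,(\tau_*-\tau)^{-2}.$$

For $n=3$ the coefficient is $6/25$. This agrees with the explicit Kaigorodov amplitude $\mathcal A_+=(\Lambda/2)\cos^{-2}t$, $t=5\tau/2\beta+{\rm const}$, obtained in [8].

## 5 Particles in the generalized Kaigorodov space-times

Consider (7) with an arbitrary smooth $a(u)\le0$. Equation (9) becomes

$$x''=\kappa x+\frac\mu{x^3},\qquad y''=\tfrac12\nabla_yH_h,\qquad \kappa=\frac{H_{h,x}}{2x}+\frac{N+1}2\,a\,x^{N-1}. \tag{18}$$

By (6), $\kappa\le K$ on compact intervals of $u$.

Suppose that an inextendible geodesic has an end of finite affine length. Then $C\ne0$. The substitution $(u,v)\to(-u,-v)$ preserves the class (7), so we may assume that $u$ increases towards this end, to a limit $u_*$. Finite length means that

$$\int^{u_*}\frac{du}{x^2}<\infty. \tag{19}$$

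Near the end there is a function $\xi$ such that

$$x/2\le\xi\le x,\qquad \xi''\le\kappa\xi. \tag{20}$$

For $\mu\le0$ we take $\xi=x$. For $\mu>0$ the azimuthal angle has a finite limit $\theta_*$, because it equals $\tau/\beta$. We then take $\xi=x\cos(\theta-\theta_*)$. This is a Cartesian component of $Q$, and (10) gives $\xi''=\kappa\xi$.

**Case 1.** Let $u_*\in I$. Then $\xi''\le K\xi$, so $\xi$ and $x$ are bounded by Gronwall's inequality. Hence $\kappa$ is bounded on both sides. By (5) and (18), $y$ and $y'$ are bounded as well.

The quantities $f=x^2$ and $\eta=x'^2+\mu/x^2$ satisfy the linear system

$$f''=2\eta+2\kappa f,\qquad \eta'=\kappa f',$$

whose coefficients are bounded. Thus $f'$ is bounded and $f$ has a limit at $u_*$. If this limit were zero, we would have $f\le K(u_*-u)$, contrary to (19). So $(q,q')$ stays in a compact subset of the phase space with $x>0$. The geodesic then continues past $u_*$, which is a contradiction.

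**Case 2.** Let $I=\mathbb R$ and $u_*=\infty$, and assume that

$$\Delta_yh\le-c_*<0 \tag{21}$$

for a constant $c_*$. This says that the Ricci component $R_{uu}$ of the boundary has a positive lower bound. By (6), $\kappa\le-c_*/[2(N-1)]$. Sturm's comparison theorem shows that no positive function can satisfy (20) on a half-line, again a contradiction.

**Proposition 3.** *Every wave (7) with $a\le0$ is regular. If $I=\mathbb R$ and (21) holds, it is geodesically complete.*

Condition (21) holds for $h=-|y|^2$. The background $H=-|q|^2$, $u\in\mathbb R$, is the whole anti-de Sitter universe in the coordinates of [14]. The Poincaré chart is mapped into it by

$$u=\tan\bar u,\qquad q=\frac{\bar q}{\cos\bar u},\qquad v=\bar v-\tfrac12|\bar q|^2\tan\bar u .$$

This takes $H=a(u)x^{N+1}$ into

$$\bar H=-|\bar q|^2+\frac{a(\tan\bar u)}{\cos^{N+3}\bar u}\,\bar x^{N+1}.$$

If $a\le0$ has compact support, we may continue the new amplitude by zero. The result is a geodesically complete vacuum sandwich wave which is exactly anti-de Sitter before and after the pulse.

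## 6 On the causal structure

Along a timelike curve $u$ is strictly monotone, and we take it to increase to the future. An event $(v_2,q_2,u_2)$ lies in the chronological future of $(v_1,q_1,u_1)$ exactly when $u_1<u_2$ and some path from $q_1$ to $q_2$ has

$$S[q]=\int_{u_1}^{u_2}\left(|q'|^2+H\right)du<-2(v_2-v_1). \tag{22}$$

This description is standard for *pp*-waves [19, 5]. As in [5], we test it on dilated copies of one path. Cairo's Fourier analysis in the rotation angle is not available on a half-space. Instead we dilate about a point of conformal infinity and use Lemma 1.

Let $H$ be admissible, and write $G=H-H_h=x^{N+1}\phi$. Let $B_+$ be the set of $u$ for which $\phi(\cdot,u)$ is not a non-negative constant. This set is open.

We claim that $S$ is unbounded below, for any end points, whenever $(u_1,u_2)$ meets $B_+$. Suppose instead that $S$ has a lower bound. The same bound holds for paths that touch $x=0$ at interior times, since $H$ is continuous there and such paths can be pushed slightly inwards.

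Choose $[s_1,s_2]\subset(u_1,u_2)\cap B_+$. Take a path that goes in a fixed way from $q_1$ to $q=0$ during $[u_1,s_1]$, and from $q=0$ to $q_2$ during $[s_2,u_2]$. In between, let it equal $z(u)A$. Here $A$ is any point of the half-space, and $z$ is smooth, positive on $(s_1,s_2)$ and zero at the ends.

The kinetic term is quadratic in $A$, and $H_h$ grows at most quadratically. The lower bound on $S$ therefore implies

$$G_z(A):=\int_{s_1}^{s_2}G\big(z(u)A,u\big)\,du\ \ge\ -K_z\,(1+|A|^2).$$

The function $G_z$ is continuous for $A_x\ge0$ and vanishes at $A_x=0$. It also solves (2) as a function of $A$. Indeed, (2) is invariant under dilations, and the integrals over compact subintervals of $(s_1,s_2)$ are solutions that converge locally uniformly to $G_z$. Lemma 1, applied to $-G_z$, shows that $G_z$ is a non-negative multiple of $A_x^{N+1}$.

Let $z$ converge boundedly and pointwise to the characteristic function of an interval $[t_1,t_2]\subset(s_1,s_2)$. Since $G(0,u)=0$, the integral $\int_{t_1}^{t_2}G(A,u)\,du$ is also a non-negative multiple of $A_x^{N+1}$. Dividing by $t_2-t_1$ and letting $t_2\to t_1$ gives $t_1\notin B_+$. This contradiction proves the claim.

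By (22), all events on a front $u=u_0\in B_+$ have the same future $\{u>u_0\}$ and the same past $\{u<u_0\}$.

Conversely, suppose that $B_+$ is empty, so that $H$ has the form (7) with $a\ge0$. Then $H\ge-K(1+|q|^2)$, and the usual argument for quadratically bounded profiles applies (cf. [19]). A path starting at $q_1$ and lasting a time $\delta$ satisfies $\sup|q|^2\le2|q_1|^2+2\delta\int|q'|^2du$. For small $\delta$, therefore,

$$S\ge\tfrac12\int|q'|^2du-O(\delta)\ge\frac{|q_2-q_1|^2}{2\delta}-O(\delta). \tag{23}$$

If two events have the same future, each lies in the closure of the future of the other. They thus have the same $u$. Letting $\delta\to0$ in (22) and (23) shows that they have the same $q$, and that neither has a larger $v$ than the other. Hence they coincide. The argument for pasts is the same.

**Proposition 4.** *An admissible wave is future distinguishing if and only if it has the form (7) with $a\ge0$. The same holds with "past" in place of "future".*

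## 7 The Ehlers–Kundt problem in the anti-de Sitter universe

Suppose that $H$ is admissible and that each $H(\cdot,u)$ is bounded above by a polynomial. No uniformity in $u$ is required. By Lemma 1, $H=H_h+x^{N+1}\phi$, where $\phi(\cdot,u)$ is a polynomial for every $u$.

The set $B_-$ of those $u$ for which $\phi(\cdot,u)$ is not a non-positive constant is open. If it is empty, Proposition 3 applies.

Otherwise $B_-$ is covered by the closed sets $\{u:\deg\phi(\cdot,u)\le l\}$. By Baire's theorem, the degree is bounded on some open interval in $B_-$. Let $l$ be its largest value there, attained at $u_0$. On this interval the coefficients of $\phi$ are smooth in $u$, by interpolation.

Let $P$ be the part of $x^{N+1}\phi$ of degree $n=N+1+l$. Lemma 1 and (5) verify all the assumptions of Section 4, so Proposition 2 applies.

Finally, a distinguishing wave has the form (7) by Proposition 4, so it satisfies the growth condition automatically. Together these observations prove our main result.

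**Theorem 5.** *Let (1) be an admissible vacuum Siklos space-time of dimension $D\ge4$.*

*(a) It is distinguishing if and only if $H=H_h+a(u)x^{D-1}$ with $a\ge0$.*

*(b) Suppose that each $H(\cdot,u)$ is bounded above by a polynomial. Then it is regular if and only if $H=H_h+a(u)x^{D-1}$ with $a\le0$. Otherwise it has open sets of incomplete geodesics of all three causal types, and the timelike ones end at a curvature singularity obeying (17).*

*(c) It is both regular and distinguishing if and only if $H=H_h$.*

Parts (a) and (c) involve no growth condition. We note four consequences.

1. **Completeness.** Let $I=\mathbb R$ and let (21) hold. Among the profiles in (b), timelike, null and spacelike completeness are then equivalent. Each holds exactly for the waves (7) with $a\le0$. The other waves in (b) have no timelike complete $C^2$ extension of any topology.

2. **Rigidity of the anti-de Sitter universe.** For the conformally flat boundary (3), $H_h$ gives $T=0$ in (13) and hence constant curvature. Thus every distinguishing vacuum Siklos wave with such a boundary is either locally anti-de Sitter or singular. In the second case (17) holds with $n=D-1$, so the coefficient is $2(D-1)(D-3)/(D+1)^2$. This is a precise form of the assertion about singularities in [8].

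3. **No counterpart of the plane waves.** For $\Lambda=0$, plane waves are both complete and distinguishing. With a conformally flat boundary, a non-trivial Kaigorodov wave has at most one of these properties. The singular sign $a>0$ is the one obtained by boosting a black brane of positive mass [20].

4. **Curved boundaries.** Complete and distinguishing radiative solutions do exist when the boundary is not conformally flat. In four dimensions an example is
$$H=-x^2-y^2+\alpha(1+x)e^{-x}\cos y,\qquad 0<|\alpha|<2,\qquad u\in\mathbb R .$$
It solves (2) and satisfies (21). It equals $H_h$, by Lemma 1 applied to $\pm(H-H_h)$. Its amplitude $\mathcal A_\times=\frac12\alpha C^2x^5e^{-x}\sin y$ is non-zero and bounded.

In four dimensions, polynomial profiles can be classified with no condition on the boundary.

For $N=2$ and $n\ge3$, a homogeneous solution $P=\sum b_jx^jy^{n-j}$ of (2) satisfies

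$$b_1=0,\qquad j(j-3)\,b_j=-(n-j+2)(n-j+1)\,b_{j-2}\quad(j\ge2).$$

Only $b_0$ and $b_3$ are free. The solutions are therefore exactly those of Siklos's form

$$P={\rm Re}\left[\lambda\,(x+iy)^{n-1}\big((n-1)x-iy\big)\right],\qquad \lambda\in\mathbb C .$$

For $\lambda\ne0$ the expression in square brackets has no zero on the unit semicircle, and its argument changes by $(n-2)\pi$ along it. So $P$ is positive somewhere if $n\ge4$. For $n=3$ we have $P=b_3x^3+b_0(y^3+3x^2y)$, which is positive somewhere unless $b_0=0$ and $b_3\le0$.

Near an end of the semicircle,

$$P=P|_{x=0}\left[1+\tfrac12n(n-2)x^2\right]+O(x^3),$$

so a positive maximum cannot lie there.

Now apply the Baire argument above to the open set of $u$ for which $H(\cdot,u)$ is not of the form (24) below. If this set is non-empty, the leading part of $H$ satisfies the assumptions of Section 4 at some $u_0$. If it is empty, Proposition 3 applies. This gives:

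**Theorem 6.** *A four-dimensional vacuum Siklos space-time whose profile is polynomial in $(x,y)$ for each $u$ is regular if and only if*

$$H=c_0(u)+c_1(u)\,y+c_2(u)(x^2+y^2)+a(u)\,x^3,\qquad a\le0. \tag{24}$$

*Every other such space-time has a curvature singularity obeying (17).*

For $D\ge6$ a condition on the boundary is necessary. The profile

$$H=-y_1^4-\frac{6x^2y_1^2}{N-1}-\frac{3x^4}{(N-1)(N-3)}$$

solves (2) and is non-positive. Along a timelike geodesic the conserved quantity $|q'|^2-H+\mu/x^2$ bounds $|q'|$, $x$ and $1/x$. This space-time is therefore timelike complete, although it is not a Kaigorodov wave with an admissible boundary.

## 8 Concluding remarks

The rotation of the frames in [8] is the azimuthal motion of a Newtonian particle. A freely falling observer has infinite proper time precisely when that particle winds round the axis infinitely often. This is why negative Kaigorodov waves are regular for every smooth amplitude: their force attracts towards the axis, and the particle cannot escape after finitely many turns. The same sign makes the action (22) unbounded below, which destroys the distinguishing property.

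We have not removed the growth condition from Theorem 5(b), and the counterexamples of [4] for $\Lambda=0$ suggest that it is needed. We have also not decided whether Theorem 6 has a five-dimensional counterpart for boundary values of degree greater than two. Neither question affects parts (a) and (c) of Theorem 5.

## References

1. H. W. Brinkmann, *Math. Ann.* **94** (1925) 119.
2. J. Ehlers and W. Kundt, in *Gravitation: an Introduction to Current Research*, ed. L. Witten (Wiley, 1962).
3. J. L. Flores and M. Sánchez, *J. Differential Equations* **268** (2020) 7505.
4. H. Cairo, On the completeness of gravitational pp-wave spacetimes: A counterexample to the Ehlers–Kundt conjecture, arXiv:2609.30419.
5. H. Cairo, On the causality of gravitational pp-wave spacetimes: A null version of Anderson's rigidity theorem, arXiv:2610.03749.
6. S. T. C. Siklos, in *Galaxies, Axisymmetric Systems and Relativity*, ed. M. A. H. MacCallum (Cambridge University Press, 1985).
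7. V. R. Kaigorodov, *Sov. Phys. Doklady* **7** (1963) 893.
8. J. Podolský, *Class. Quantum Grav.* **15** (1998) 719, gr-qc/9801052.
9. J. Bičák and J. Podolský, *J. Math. Phys.* **40** (1999) 4506.
10. J. Podolský and R. Švarc, *Phys. Rev. D* **85** (2012) 044057.
11. A. Chamblin and G. W. Gibbons, *Phys. Rev. Lett.* **84** (2000) 1090, hep-th/9909130.
12. D. Brecher, A. Chamblin and H. S. Reall, *Nucl. Phys. B* **607** (2001) 155.
13. J. Podolský, Exact non-singular waves in the anti-de Sitter universe, gr-qc/0010084.
14. M. Blau, J. Hartong and B. Rollier, *JHEP* **07** (2009) 027, arXiv:0904.3304.
15. X. Bekaert and K. Morand, *Phys. Rev. D* **88** (2013) 063008, arXiv:1307.6263.
16. A. Weinstein, *Bull. Amer. Math. Soc.* **59** (1953) 20.
17. C. J. Eliezer and A. Gray, *SIAM J. Appl. Math.* **30** (1976) 463.
18. R. McGehee, *Invent. Math.* **27** (1974) 191.
19. J. L. Flores and M. Sánchez, *Class. Quantum Grav.* **20** (2003) 2275.
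20. M. Cvetič, H. Lü and C. N. Pope, *Nucl. Phys. B* **545** (1999) 309.
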